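\documentclass[11pt]{amsart}
\usepackage{amssymb,palatino}
\usepackage[leqno]{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{The rigidity problem for homogeneous geodesible fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

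\begin{abstract}
In this article we study steady Euler flows on $\R^n\setminus\{0\}$ that have constant Bernoulli function and are homogeneous of degree $-\alpha$. In dimension three these are Beltrami fields, and they are known to be irrotational when $\alpha<1$. Abe, Sato and Xie asked whether this rigidity persists for $n\geq4$, and whether such fields exist for $\alpha>n-1$. We answer both questions. Rigidity fails in every dimension $n\geq4$: there are rotational solutions of class $C^{1,\gamma}$ for every sufficiently negative real $\alpha$. Their vorticity is carried by tubes of orbits that join a source to a sink of the flow on the sphere at infinity. For $n\geq6$ we obtain solutions with $\alpha$ close to $-2$, and for $n\geq2k+3$ solutions of class $C^k$. We also prove that there are infinitely many rotational solutions for every $\alpha>n-1$. By contrast, a homogeneous solution that is smooth at the origin is irrotational in any dimension.
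\end{abstract}

\maketitle

\section{Introduction}

Scale invariant solutions of the steady Euler equations are the models for point singularities and for the far field of a stationary fluid. Deciding for which degrees they exist is a basic Liouville type problem. Its systematic study in dimension three goes back to Shvydkoy \cite{Sh}.

A distinguished class is formed by the flows with constant Bernoulli function. In dimension three they are the Beltrami fields, or force-free fields, which link hydrodynamics with Reeb dynamics \cite{EG} and obey strong Liouville theorems \cite{Na,CC}. Following Abe, Sato and Xie \cite{ASX}, we call these flows \emph{geodesible} in any dimension.

For geodesible fields of degree $-\alpha$ in dimension three there is a clear picture. Rotational examples exist for $\alpha>2$ \cite{LL,Abe}, whereas for $\alpha<1$ the only solutions are gradients of harmonic polynomials \cite{Sh}. The proof of the latter fact treats the vorticity as a vector field, which is special to dimension three. In \cite{ASX} rotational fields are excluded for $1<\alpha\leq n-1$ in all dimensions, and the two adjacent ranges are posed as an open problem: for $n\geq4$, is there rigidity when $\alpha<1$, and are there solutions when $\alpha>n-1$?

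We show that the first answer is no and the second is yes. The main result is Theorem \ref{thm:main}: for every $n\geq4$ and every sufficiently negative real $\alpha$ there is a rotational geodesible field of degree $-\alpha$ and class $C^{1,\gamma}$. In particular there are solutions in degrees for which no irrotational flow exists. Corollary \ref{cor:examples} gives further examples, of lower degree or higher regularity. The range $\alpha>n-1$ is simpler, and Theorem \ref{thm:decay} settles it for every such $\alpha$.

The mechanism behind the main result is dynamical. By homogeneity, the problem descends to the compact sphere at infinity, where the flow is gradient-like. The vorticity is an invariant $2$-form. When it is carried into a sink, it is damped by the homogeneity and amplified by the contraction of the two strongest directions. On the $2$-sphere these are all the directions, and the amplification wins. From the $3$-sphere on, the damping can win. A tube of vorticity can then begin at a source and end at a sink. We show that each such tube produces a small phase shift of definite sign in the surrounding harmonic flow. A long chain of tubes produces any phase shift, and this removes the requirement that the degree be an integer.

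Our results do not classify all degrees $\alpha<1$, and the examples in this range have finite regularity. The degrees and the regularity classes that remain open are discussed at the end.

\textbf{Organization of this article:} Section \ref{sec:prelim} reduces the equations to the sphere. Section \ref{sec:examples} presents the irrotational flows that will be perturbed, and Section \ref{sec:review} recalls earlier results and methods. In Section \ref{sec:decay} we treat $\alpha>n-1$. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:revisited} we return to the examples of Section \ref{sec:examples}. Section \ref{sec:open} contains a rigidity result and some open problems.

\section{Preliminaries: geodesible fields and the sphere at infinity}\label{sec:prelim}

For non-integer $r=k+\gamma>0$, with $0<\gamma<1$, we write $C^r=C^{k,\gamma}$. Exterior derivatives of forms that are only continuous are taken in the sense of distributions.

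\begin{definition}
A $C^1$ vector field $u$ on $\R^n\setminus\{0\}$ is \emph{geodesible} if
\[
\dv u=0,\qquad \iota_u\,du^\flat=0 .
\]
It is \emph{rotational} if $du^\flat\not\equiv0$. It is \emph{$(-\alpha)$-homogeneous} if $u(\lambda x)=\lambda^{-\alpha}u(x)$ for all $\lambda>0$.
\end{definition}

Equivalently, $u$ solves the steady Euler equations with pressure $-|u|^2/2$. Throughout we put $\kappa=1-\alpha$ and $\Lambda(\kappa)=\kappa(\kappa+n-2)$.

\begin{definition}
Let $M$ be a Riemannian manifold and let $\nu,\Lambda\in\R$. A $C^1$ function $f$ and a $C^1$ vector field $v$ solve the \emph{reduced system} with constants $(\nu,\Lambda)$ if, with $A=v^\flat-df$,
\begin{equation}\label{eq:reduced}
\dv v=-\Lambda f,\qquad A(v)=0,\qquad \iota_v\,dA+\nu fA=0 .
\end{equation}
\end{definition}

Note that $dA=dv^\flat$ is continuous. The next reduction is standard, see \cite{Sh,ASX}.

\begin{lemma}\label{lem:reduction}
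Let $\kappa\neq0$, and let $f,v$ be a function and a vector field on the unit sphere $S^{n-1}$. The field
\[
u=|x|^{\kappa-1}\Big(f\,\frac{x}{|x|}+\frac{v}{\kappa}\Big)
\]
is geodesible if and only if $(f,v)$ solves \eqref{eq:reduced} with constants $(\kappa^2,\Lambda(\kappa))$. It is rotational if and only if $A\not\equiv0$.
\end{lemma}

\begin{proof}
Put $\rho=\log|x|$. Then $u=e^{(\kappa-2)\rho}(f\partial_\rho+v/\kappa)$ and $u^\flat=e^{\kappa\rho}(f\,d\rho+v^\flat/\kappa)$. Hence
\[
\dv u=e^{(\kappa-2)\rho}\big((\kappa+n-2)f+\kappa^{-1}\dv v\big),\qquad
du^\flat=e^{\kappa\rho}\big(d\rho\wedge A+\kappa^{-1}dA\big).
\]
Contracting the last form with $f\partial_\rho+v/\kappa$ gives the two remaining equations.
\end{proof}

\begin{remark}\label{rmk:scale}
The system \eqref{eq:reduced} is invariant under $(f,v)\mapsto(\beta f,\beta v)$ for $\beta\in\R$. If the metric is multiplied by $\lambda$, then $(f,v/\lambda)$ solves it with constants $(\nu/\lambda,\Lambda/\lambda)$ and with the same form $A$.
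\end{remark}

\begin{remark}\label{rmk:extend}
If $u$ is of class $C^{1+r}$ and its degree $\kappa-1$ exceeds $1+r$, then $u$ extends by $u(0)=0$ to a field that is locally $C^{1+r}$ on $\R^n$. Then $(x,x')\mapsto(u(x),0)$ is a geodesible field of the same degree and regularity in any higher dimension.
\end{remark}

\section{Motivating examples}\label{sec:examples}

The solutions of \eqref{eq:reduced} with $A=0$ are the pairs $(f_0,\nabla f_0)$ with $\Delta f_0=-\Lambda f_0$. On the sphere, with $\kappa>0$, non-zero ones exist exactly when $\kappa=N$ is an integer, and $f_0$ is then a spherical harmonic of degree $N$. The following condition singles out the sources and sinks at which vorticity can end.

\begin{definition}\label{def:admissible}
Let $\nu_0,r>0$. A critical point $p$ of a smooth function $f_0$, with $f_0(p)\neq0$, is \emph{$r$-admissible} for $\nu_0$ if the eigenvalues $\mu_1\geq\mu_2\geq\cdots$ of $-\Hess f_0(p)/f_0(p)$ are all positive and
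\[
(1+r)\mu_1+\mu_2<\nu_0 .
\]
\end{definition}

An admissible point is a positive local maximum or a negative local minimum. For a spherical harmonic of degree $N$ we take $\nu_0=N^2$, and the $\mu_i$ add up to $N(N+n-2)$. When $n=3$ this gives $\mu_1+\mu_2=N(N+1)>\nu_0$, so there are no admissible points. When all the $\mu_i$ are equal, the condition reads
\begin{equation}\label{eq:isotropic}
2+r<\frac{N(n-1)}{N+n-2}.
\end{equation}

\begin{example}\label{ex:flat}
On the flat cylinder $\T^2\times\R$, where $\T^2=(\R/2\pi\mathbb Z)^2$, let $f_0=\cos x_1\cos x_2\sin x_3$ and $\nu_0=\Lambda=3$. At the points $(0,0,\pm\pi/2)$ we have $\mu_1=\mu_2=\mu_3=1$, so they are $r$-admissible for all $r<1$. The segment between them is a gradient line. The planes $x_3=\pm\pi/2$ are invariant under the gradient flow.
\end{example}

\begin{example}\label{ex:cubic}
Identify $\R^n$ with the hyperplane $\sum x_i=0$ in $\R^{n+1}$, on which the symmetric group $G=\mathfrak S_{n+1}$ acts. The invariant cubics are the multiples of $f_0=\sum x_i^3$, which is harmonic on this hyperplane.

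The directions of $(n,-1,\dots,-1)$ and $(1,-n,1,\dots,1)$ have stabilizers that act irreducibly on the tangent space of the sphere. They are therefore critical points with equal $\mu_i$. By \eqref{eq:isotropic} they are $r$-admissible if $r<(n-5)/(n+1)$.

They are the ends of the arc $x_1\geq x_3=\dots=x_{n+1}\geq x_2$, which lies in a great circle fixed by a subgroup of $G$. The coordinates of a critical point take at most two values, so the open arc contains no critical point. Hence it is a gradient line.
\end{example}

\begin{example}\label{ex:product}
Let $n\geq5$ be odd, and let $G$ consist of the permutations of the coordinates of $\R^n$ combined with even numbers of sign changes. The invariant polynomials of degree $n$ are the multiples of the harmonic polynomial $f_0=x_1\cdots x_n$. As before, the directions of $(1,\dots,1,\pm1)$ are critical points with equal $\mu_i$. They are $r$-admissible if $r<n/2-2$. They are joined by the gradient line $x_1=\dots=x_{n-1}>|x_n|$.
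\end{example}

\section{Review of earlier results}\label{sec:review}

\subsection{Homogeneous geodesible fields}
For $n=3$, sufficiently regular $(-\alpha)$-homogeneous Beltrami fields with $\alpha<1$ are irrotational \cite{Sh}. Axisymmetric rotational ones with $\alpha>2$ were found numerically by Low and Lou \cite{LL}, and their existence was proved by Abe \cite{Abe}. For general $n$ there are no rotational examples with $1<\alpha\leq n-1$, by \cite[Theorem 5.1]{ASX}. The following question is raised in \cite[Section 6]{ASX}.

\begin{question}\label{q:ASX}
Let $n\geq4$. Are the $(-\alpha)$-homogeneous geodesible fields on $\R^n\setminus\{0\}$ rigid for $\alpha<1$, as they are in dimension three? Do they exist for $\alpha>n-1$?
\end{question}

\subsection{The Grad--Rubin scheme}
Grad and Rubin \cite{GR} proposed to construct force-free fields by alternating two steps: transport the vorticity along the field, and recover a new field from the vorticity. The scheme was made rigorous in three-dimensional domains in \cite{Bi,BA}, and in exterior domains in \cite{EPS}. In these works the vortex tubes enter and leave through the boundary.

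We use the same two steps, but there is no boundary. The tubes spend infinite time near a source and a sink, and the second step is an eigenvalue problem whose solvability constrains the degree.

\section{On the existence of decaying geodesible fields}\label{sec:decay}

We begin with the second part of Question \ref{q:ASX}. As in \cite{LL,Abe}, we look for symmetric solutions with a stream function. We remove the singularities at the axes by adding dimensions, an idea used by Ni \cite{Ni} for vortex rings.

\begin{theorem}\label{thm:decay}
Let $n\geq4$ and $\alpha>n-1$. There are infinitely many pairwise non-proportional rotational $(-\alpha)$-homogeneous geodesible fields on $\R^n\setminus\{0\}$, of class $C^{1,\gamma}$ for some $\gamma>0$. If
\[
p:=1+\frac{n-2}{\alpha-n+1}
\]
is an integer and $(n-2)p$ is even, they can be taken real analytic.
\end{theorem}

\begin{proof}
Write $x=(z,y)\in\C\times\R^{n-2}$, with $z=se^{i\theta}$ and $\sigma=|y|$. Put $w=s\sigma^{n-3}$ and $\omega=s^2\sigma^{n-2}$. Given a function $H(s,\sigma)$, let $\psi=\omega H$ and
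\[
u=-\frac{\psi_\sigma}{w}\,\partial_s+\frac{\psi_s}{w}\,\partial_\sigma+\frac{\Gamma(\psi)}{s^2}\,\partial_\theta,
\qquad \Gamma(\psi)=p^{-1/2}|\psi|^{p-1}\psi .
\]
Off the axes, $\dv u=0$ and
\[
du^\flat=L\psi\,ds\wedge d\sigma+d(\Gamma(\psi))\wedge d\theta,\qquad
\iota_udu^\flat=-\Big(\frac{L\psi}{w}+\frac{\Gamma\Gamma'}{s^2}\Big)d\psi ,
\]
where $L\psi=\partial_s(\psi_s/w)+\partial_\sigma(\psi_\sigma/w)$.

Regard $H$ as an $O(4)\times O(n)$-invariant function of $X\in\R^4\times\R^n$, with $s$ and $\sigma$ the two radii. Then $L\psi=s\sigma\Delta_XH$. So $u$ is geodesible off the axes if
\[
-\Delta_XH=\sigma^{2n-6}|\omega H|^{2p-2}H .
\]
Take $H=|X|^{-\alpha-1}h(X/|X|)$. By the choice of $p$, the field $u$ is $(-\alpha)$-homogeneous, and the equation becomes
\begin{equation}\label{eq:h}
-\Delta h-\lambda h=\sigma^{2n-6}|\omega h|^{2p-2}h\quad\text{on }S^{n+3},\qquad \lambda=(\alpha+1)(\alpha-n-1).
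\end{equation}

Let $E$ be the space of invariant functions in $H^1(S^{n+3})$. These are functions of $t\in(0,\pi/2)$, where $s=\sin t$ and $\sigma=\cos t$, and the measure is a multiple of $s^3\sigma^{n-1}dt$. The Cauchy--Schwarz inequality gives $|h|\leq C\norm{h}_Es^{-1}\sigma^{-(n-2)/2}$, that is,
\[
|\omega h|\leq C\norm h_E\,s\,\sigma^{(n-2)/2}.
\]
Hence $h\mapsto\omega h$ is compact from $E$ to $C^0$. The right-hand side of \eqref{eq:h} therefore takes weakly convergent sequences in $E$ to convergent sequences in $L^2$. With $W=\sigma^{2n-6}\omega^{2p-2}$, the even functional
\[
I(h)=\frac12\int\big(|\nabla h|^2-\lambda h^2\big)-\frac1{2p}\int W|h|^{2p}
\]
is of class $C^1$ on $E$. Its critical points are weak solutions of \eqref{eq:h}, as one sees by averaging test functions.

We check the Palais--Smale condition. For a Palais--Smale sequence $h_j$, the quantity $I(h_j)-\frac12I'(h_j)h_j$ shows that $\int W|h_j|^{2p}\leq C(1+\norm{h_j}_E)$. Suppose that $\norm{h_j}_E\to\infty$, and put $k_j=h_j/\norm{h_j}_E$. Since $W>0$ almost everywhere, $k_j$ tends weakly to zero, hence strongly in $L^2$. Then $I(h_j)/\norm{h_j}_E^2\to0$ gives $\nabla k_j\to0$ in $L^2$, which is absurd. So the sequence is bounded, and by compactness of the lower order terms it has a convergent subsequence.

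On a closed subspace of finite codimension, $I$ is bounded below by a positive constant on a small sphere. On each finite-dimensional subspace, $I\leq0$ outside a ball. Under these hypotheses the symmetric mountain pass theorem \cite[Theorem 9.12]{Ra} provides an unbounded sequence of critical values.

Each critical point solves a linear equation with bounded potential. So it is $C^1$, and then $C^{2,\gamma}$ by Schauder theory. Restricting $H$ to a subspace $\C\times\R^{n-2}\subset\R^4\times\R^n$, we have
\[
u=\Big(-\big((n-2)H+y\cdot\nabla_yH\big)z+p^{-1/2}\sigma^{(n-2)p}|H|^{p-1}H\,|z|^{2p-2}iz,\ \ \big(2H+z\cdot\nabla_zH\big)y\Big).
\]
Since $p>1$, this field is $C^{1,\gamma}$ on $\R^n\setminus\{0\}$, after decreasing $\gamma$. The equations hold on the axes by continuity.

The function $\Gamma(\psi)$ is non-zero and homogeneous of non-zero degree, so $u$ is rotational. Since $\Gamma$ has degree $p\neq1$, two of these fields can be proportional only if their profiles $h$ agree up to sign.

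If $p$ is an integer, then \eqref{eq:h} has polynomial coefficients and $h$ is analytic. We may use $\Gamma=p^{-1/2}\psi^p$, which has the same $\Gamma\Gamma'$. The field $u$ is then analytic when $(n-2)p$ is even.
\end{proof}

\section{Growing geodesible fields and tubes of vorticity}\label{sec:main}

We now answer the first part of Question \ref{q:ASX}.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1)$ there is $\alpha_\gamma<0$ with the following property. For all $n\geq4$ and all real $\alpha\leq\alpha_\gamma$, there is a rotational $(-\alpha)$-homogeneous geodesible field on $\R^n$ that is locally of class $C^{1,\gamma}$.
\end{theorem}

By Remark \ref{rmk:extend} it suffices to treat $n=4$. We first sketch the proof.

For large $\kappa$, and after imposing a finite symmetry group, a neighbourhood of the Clifford torus in $S^3$ looks like the cylinder of Example \ref{ex:flat}. Exactly one Fourier mode oscillates along this cylinder. The solution of its radial equation that is regular at one core circle of $S^3$ is in general singular at the other, because the two regular solutions are out of phase.

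We place a tube of vorticity of amplitude $\eps$ in each of $J$ distant cells of the cylinder. Each tube moves the zeros of the radial solution by an amount of order $\eps^2$, always in the same direction. We then tune $\eps$ until the two phases match.

\subsection{Necessary lemmas}\label{subsec:lemmas}

These lemmas will also be used in Section \ref{sec:revisited}, so we state them in a general setting. Let $M$ be a Riemannian manifold of dimension at least $3$. Let $G$ be a finite group of isometries and $\chi:G\to\{\pm1\}$ a character. A tensor is \emph{equivariant} if each $g\in G$ multiplies it by $\chi(g)$.

Fix $\nu_0>0$, a non-integer $r>0$, and a smooth equivariant function $f_0$ whose gradient $v_0$ has a complete flow $\phi^0_t$. We assume:
\begin{itemize}
\item[(H)] There is a point $x_0$ with $f_0(x_0)=0$ and trivial stabilizer, whose orbit converges to $r$-admissible critical points as $t\to\pm\infty$.
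\end{itemize}

Let $D$ be a small open disc around $x_0$ in the hypersurface $\{f_0=0\}$, with coordinates $y_1,y_2,\dots$. We choose it inside the basins of both limit points, and so that its translates under $G$ are pairwise disjoint. An orbit meets $\{f_0=0\}$ at most once. Hence $(t,y)\mapsto\phi^0_t(y)$ identifies $\R\times D$ with an open set $U$, and the translates of $U$ are pairwise disjoint.

Let $K$ be the union of the translates of $[-1,1]\times D'$, where $D'\subset D$ is a closed disc around $x_0$. The union of the orbits through $K$ has compact closure. Fix $G$-invariant open neighbourhoods $O'\Subset O\Subset M$ of this closure. If $M$ is compact we take $O'=O=M$.

Let $\cP_\delta$ be the set of triples $P=(\nu,f,v)$, with $f$ and $v$ equivariant on $O$, such that
\[
|\nu-\nu_0|+\norm{f-f_0}_{C^{1+r}(O)}+\norm{v-v_0}_{C^{1+r}(O)}\leq\delta .
\]
We give it the $C^1$ topology, and we write $P_0=(\nu_0,f_0,v_0)$.

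For $P\in\cP_\delta$, consider the field $V=f\partial_\rho+v$ on $\R\times O$. Its flow is
\[
\Phi_t(\rho,x)=(\rho+F_t(x),\phi_t(x)),\qquad F_t=\int_0^tf\circ\phi_s\,ds,
\]
where $\phi_t$ is the flow of $v$. For a form $w$ on $\R\times O$ that is invariant under translations in $\rho$, define $T_tw$ by
\[
(\Phi_t)_*(e^{\nu\rho}w)=e^{\nu\rho}\,T_tw,\qquad\text{that is,}\qquad T_tw=e^{\nu F_{-t}}\,\Phi_{-t}^*w .
\]
We regard such forms as sections over $O$. The support of $T_tw$ is the image under $\phi_t$ of the support of $w$.

\begin{lemma}[Exponential decay of transported forms]\label{lem:decay}
There are $\delta,c,C>0$ such that, for all $P\in\cP_\delta$, the orbits of $v$ through $K$ stay in $O'$ and
\[
\norm{T_tw}_{C^r}\leq Ce^{-c|t|}\norm w_{C^r}\qquad(t\in\R)
\]
for every $w$ of degree $1$ or $2$ supported in $K$.
\end{lemma}

\begin{proof}
Changing the sign of $(f,v)$ reverses time, so we consider $t\geq0$. Write $r=k+\gamma$.

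Let $p$ be one of the finitely many maxima to which the orbits of $v_0$ through $K$ converge, and put $\ell=f_0(p)>0$. Take normal coordinates at $p$ that diagonalize the Hessian. Let $B\subset O'$ be the closed ball of small radius $\varrho$ around $p$. The field $v_0$ points strictly inwards along $\partial B$. So does $v$, if $\delta$ is small in terms of $\varrho$.

Thus, if $w$ is supported in $B$, so is $T_1w$. On $B$ we can write
\[
T_1w=E\cdot(w\circ\psi),\qquad \psi=\phi_{-1},
\]
where the matrix $E$ is built from $e^{\nu F_{-1}}$ and $D\Phi_{-1}$. Both $E$ and $D\psi$ are bounded in $C^r$ independently of $\varrho$ and $P$, and they depend continuously on $P$ in $C^0$.

For $P=P_0$, at the point $p$, we have $D\psi=\operatorname{diag}(e^{\ell\mu_i})$, $F_{-1}=-\ell$ and $dF_{-1}=0$. On forms of degree at most two, the operator norms therefore satisfy
\[
|E(p)|\,|D\psi(p)|^r\leq\exp\big(\ell\,((1+r)\mu_1+\mu_2-\nu_0)\big)<1 .
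\]
Let $[w]$ be the $\gamma$-H\"older seminorm of $D^kw$. By the chain rule and the convexity of $B$,
\[
[T_1w]\leq\sup_B|E|\,\sup_B|D\psi|^r\,[w]+C\norm w_{C^k}.
\]
Moreover $\norm w_{C^k}\leq C\varrho^\gamma[w]$, because $w$ is supported in $B$. Choosing first $\varrho$ and then $\delta$ small, we get $[T_1w]\leq\vartheta[w]$ with $\vartheta<1$. The seminorm $[\,\cdot\,]$ is equivalent to the $C^r$ norm on forms supported in $B$.

We take these balls disjoint. There is $t_0$ such that $\phi^0_{t_0}(K)$ lies in the union of their interiors. For small $\delta$ the same holds for $\phi_{t_0}$, and the orbits stay in $O'$ up to time $t_0$. On bounded time intervals, $T_t$ is bounded on $C^r$ uniformly in $P$. The lemma follows by iterating $T_1$.
\end{proof}

From now on $\delta$ is at most the value given by Lemma \ref{lem:decay}. Let $b$ be a smooth $G$-invariant $2$-form on $M$ supported in $K$. Define a $1$-form on $M$ by
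\[
a_b(P)=\int_{-\infty}^{\infty}T_t(\iota_vb)\,dt .
\]

\begin{lemma}[Invariant vorticity]\label{lem:vorticity}
The form $a=a_b(P)$ is equivariant and supported in $\overline{O'}$. There is a constant $C_0$, independent of $P\in\cP_\delta$, such that
\begin{equation}\label{eq:bound}
\norm a_{C^r}+\norm{da}_{C^r}\leq C_0 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:transport}
a(v)=0,\qquad\iota_v\,da+\nu fa=0,
\end{equation}
and the map $a_b:\cP_\delta\to C^0$ is continuous.
\end{lemma}

\begin{proof}
Put $w=\iota_vb$, which is of class $C^{1+r}$. Neither $w$ nor $T_tw$ has a $d\rho$ component. We have $d(e^{\nu\rho}w)=e^{\nu\rho}\tilde w$, with $\tilde w=\nu\,d\rho\wedge w+dw\in C^r$.

Lemma \ref{lem:decay} applies to both $w$ and $\tilde w$. Push-forward by a $C^1$ diffeomorphism commutes with $d$. Hence
\[
\nu\,d\rho\wedge a+da=\int T_t\tilde w\,dt,
\]
and \eqref{eq:bound} follows.

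Since $\iota_Vw=0$, Cartan's formula gives
\[
\iota_V\,(\Phi_t)_*\,d(e^{\nu\rho}w)=-\frac{d}{dt}(\Phi_t)_*(e^{\nu\rho}w).
\]
Integrating in $t$, we obtain $\iota_V(\nu\,d\rho\wedge a+da)=0$. This is \eqref{eq:transport}.

For $g\in G$ we have $g^*w=\chi(g)w$ and $g^*T_t=T_{\chi(g)t}\,g^*$, so $a$ is equivariant. Continuity follows by dominated convergence.
\end{proof}

We denote by $\cA$ the set of equivariant $1$-forms supported in $\overline{O'}$ that satisfy \eqref{eq:bound}. It is convex, and compact in $C^0$.

The next lemma will determine the direction of the phase shift. Let $R$ be a linear operator on equivariant $L^2$ forms supported in $\overline{O'}$. Assume that both $a\mapsto Ra$ and $a\mapsto\Delta Ra+\dv a$ are bounded into $H^1_{\rm loc}(M)$. Put
\begin{equation}\label{eq:Q}
Q(a)=\int_M\big(|a|^2+a(\nabla Ra)\big).
\end{equation}

\begin{lemma}[Positivity of the second order term]\label{lem:positive}
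There is a form $b$ as above with $Q(a_b(P_0))>0$.
\end{lemma}

\begin{proof}
Let $\xi(t,y)\geq0$ be a non-zero bump function supported in $[-1,1]\times D'\subset U$. Let $b_j$ be the invariant form that equals $\xi\cos(jy_1)\,dt\wedge dy_2$ on $U$ and vanishes off the translates of $U$. Put $a_j=a_{b_j}(P_0)$.

The functions $y_i$ are first integrals of $v_0=\partial_t$. So, on $U$,
\[
a_j=\cos(jy_1)\,\Xi\,dy_2 ,
\]
where $\Xi\geq0$ is smooth, non-zero and independent of $j$. The forms $a_j$ are bounded in $L^2$, since $|a_j|\leq|a_0|$. They tend weakly to zero by the Riemann--Lebesgue lemma.

Hence $\varphi_j=Ra_j$ and $\Delta\varphi_j+\dv a_j$ are bounded in $H^1_{\rm loc}$ and tend to zero in $L^2_{\rm loc}$. Let $\eta$ be a compactly supported cut-off function equal to $1$ on $O$. Pairing $\Delta\varphi_j+\dv a_j$ with $\eta^2\varphi_j$ gives
\[
\int\eta^2|\nabla\varphi_j|^2+\int a_j(\nabla\varphi_j)=o(1).
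\]
Therefore
\[
Q(a_j)=\int\eta^2\,|a_j+d\varphi_j|^2+o(1).
\]

To bound this from below, let $\zeta_j=\xi\sin(jy_1)\,dy_1\wedge dy_2$, supported in $U$. Then $\norm{d^*\zeta_j}_{L^2}\leq Cj$, while
\[
\int\langle a_j+d\varphi_j,d^*\zeta_j\rangle=\int\langle da_j,\zeta_j\rangle
=-j\int\sin^2(jy_1)\,\xi\,\Xi\,|dy_1\wedge dy_2|^2+O(1).
\]
The last integral has a positive limit, because $\Xi>0$ wherever $\xi>0$. Thus $\norm{\eta(a_j+d\varphi_j)}_{L^2}$ stays away from zero, and $Q(a_j)>0$ for large $j$.
\end{proof}

Finally, we need a simple form of the continuation principle for fixed points, compare \cite{Br}.

\begin{lemma}[Tuning the amplitude]\label{lem:tuning}
Let $\mathcal K$ be a non-empty compact convex subset of a Banach space. Let $\Psi:[0,\eps_0]\times\mathcal K\to\mathcal K$ and $\mathcal D:[0,\eps_0]\times\mathcal K\to\R$ be continuous. Suppose that $\mathcal D(0,a)>0$ whenever $\Psi(0,a)=a$, and that $\mathcal D(\eps_0,a)<0$ whenever $\Psi(\eps_0,a)=a$. Then there are $\eps\in(0,\eps_0)$ and $a\in\mathcal K$ with $\Psi(\eps,a)=a$ and $\mathcal D(\eps,a)=0$.
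\end{lemma}

\begin{proof}
Let $\pi:\R\to[0,\eps_0]$ be the nearest point projection. By Schauder's theorem, the map $(\eps,a)\mapsto\big(\pi(\eps+\mathcal D(\eps,a)),\Psi(\eps,a)\big)$ has a fixed point. The hypotheses exclude $\eps=0$ and $\eps=\eps_0$. So $\eps$ is interior, and $\mathcal D(\eps,a)=0$.
\end{proof}

\subsection{The linear problem on the three-sphere}\label{subsec:linear}

Let $\kappa$ be large and put $m=\lfloor\kappa/\sqrt6\rfloor$. Write the points of $S^3$ as $(z,w)=(e^{i\theta_1}\cos t,\,e^{i\theta_2}\sin t)$. We multiply the round metric by $2m^2$ and use the coordinates
\[
x_1=m\theta_1,\qquad x_2=m\theta_2,\qquad x_3=\sqrt2\,m\,(t-\pi/4).
\]
The metric becomes $2\cos^2t\,dx_1^2+2\sin^2t\,dx_2^2+dx_3^2$, with volume density $\omega=\sin2t$. By Lemma \ref{lem:reduction} and Remark \ref{rmk:scale}, we have to solve \eqref{eq:reduced} with
\[
\nu=\frac{\kappa^2}{2m^2},\qquad\Lambda=\frac{\kappa(\kappa+2)}{2m^2}.
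\]
As $\kappa\to\infty$, both constants tend to $3$. The metric converges smoothly to the flat one on every bounded range of $x_3$.

We consider tensors that are preserved by $x_i\mapsto-x_i$ and change sign under $x_i\mapsto x_i+\pi$, for $i=1,2$. They are $2\pi$-periodic in $x_1$ and $x_2$. Off the two core circles, we may thus regard them as equivariant tensors on part of $M=\T^2\times\R$, for the finite group $G$ that these maps generate. All integrals are taken over one period in $(x_1,x_2)$.

We apply Subsection \ref{subsec:lemmas} to Example \ref{ex:flat}, with $r=\gamma\in(0,1)$ and
\[
O'=\{|x_3|<2\},\qquad O=\{|x_3|<3\}.
\]
Hypothesis (H) holds with $x_0=(\tau,\tau,0)$ for small $\tau>0$, since the basins of the two critical points are open.

Equivariant functions expand in the modes $\cos(j_1x_1)\cos(j_2x_2)$, with $j_1,j_2$ odd and positive. The Laplacian preserves each mode. Put $\mathbf e=\cos x_1\cos x_2$. Then $(\Delta+\Lambda)(Y(x_3)\mathbf e)=(\cL Y)\mathbf e$, where
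\[
\cL Y=\omega^{-1}(\omega Y')'+\Big(\Lambda-\frac1{2\cos^2t}-\frac1{2\sin^2t}\Big)Y .
\]
On bounded ranges of $x_3$, the operator $\cL$ converges to $Y\mapsto Y''+Y$. Let $S_c$ be the solution of $\cL S_c=0$ with $S_c(c)=0$ and $S_c'(c)=1$. It converges smoothly to $\sin(x_3-c)$, uniformly for bounded $c$ and $x_3$.

There are non-zero solutions $Y_0$ and $Y_*$ of $\cL Y=0$ such that $Y_0\mathbf e$ is smooth across the circle $t=0$ and $Y_*\mathbf e$ is smooth across the circle $t=\pi/2$. Indeed, separation of variables gives solutions of the form $\operatorname{Re}z^m\operatorname{Re}w^m$ times a hypergeometric series in $|w|^2$, respectively in $|z|^2$.

All the other modes satisfy
\[
\frac{j_1^2}{2\cos^2t}+\frac{j_2^2}{2\sin^2t}\geq\frac{(j_1+j_2)^2}{2}\geq8 .
\]
So, for equivariant functions $h$ with no $\mathbf e$-mode,
\begin{equation}\label{eq:gap}
\int|\nabla h|^2\geq8\int h^2 .
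\end{equation}

Let $a$ be an equivariant $1$-form supported in $\{|x_3|\leq2\}$. Let $a^c$ be its translate by $c$ in the $x_3$ direction, regarded as a form on $S^3$. We define a solution
\[
R^ca=y\,\mathbf e+h\qquad\text{of}\qquad(\Delta+\Lambda)R^ca=-\dv a^c
\]
as follows. The function $y(x_3)$ solves the ordinary differential equation for the $\mathbf e$-mode and vanishes for $x_3<c-2$. The function $h\in H^1(S^3)$ is the unique solution for the remaining modes. It exists by \eqref{eq:gap}, as soon as $\Lambda\leq4$.

We write $y^+$ for the solution of $\cL y^+=0$ that agrees with $y$ for $x_3>c+2$. Let $Q^c(a)$ be given by \eqref{eq:Q} for $a^c$ and $R^ca$. The same definitions on the flat cylinder, with $\Lambda=3$ and $c=0$, give an operator $R^\infty$ and a quadratic form $Q^\infty$. Lemma \ref{lem:positive} applies to them, because $\Delta R^\infty a+\dv a=-3R^\infty a$.

\begin{lemma}[Uniform linear estimates]\label{lem:linear}
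There is a constant $C_1$ with the following property. Given a bounded interval $I$, if $\kappa$ is large enough, then for all $c,c'\in I$ and all $a$ of class $C^r$ as above:
\begin{enumerate}
\item $\norm{R^ca}_{C^{1+r}(|x_3-c|\leq4)}+\norm{y^+}_{C^1(|x_3-c|\leq4)}\leq C_1\norm a_{C^r}$;
\item $\norm{h}_{C^{1+r}(|x_3-c'|\leq4)}\leq C_1e^{-|c-c'|}\norm a_{C^r}$;
\item $\displaystyle-\pi^2\omega(c)\,y^+(c)=\int a^c\big(\nabla(S_c\mathbf e)\big)$.
\end{enumerate}
Moreover, $Q^c(a)\to Q^\infty(a)$ as $\kappa\to\infty$, uniformly for $c\in I$ and for $a$ in a bounded subset of $C^r$.
\end{lemma}

\begin{proof}
Test the equation for $h$ with $e^{2|x_3-c|}h$, which also has no $\mathbf e$-mode. With $\tilde h=e^{|x_3-c|}h$, we get
\[
\int|\nabla\tilde h|^2-(\Lambda+1)\int\tilde h^2\leq C\norm a_{L^2}\norm{\tilde h}_{H^1}.
\]
Since $\Lambda+1\leq5$, inequality \eqref{eq:gap} bounds $\norm{\tilde h}_{H^1}$ by $C\norm a_{L^2}$. Projection onto a Fourier mode is bounded on $C^r$, and the metric is uniformly close to the flat one on the relevant range. Interior Schauder estimates for equations in divergence form therefore give (2).

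The bounds for $y$ and $y^+$ follow by variation of constants on an interval of fixed length. This proves (1).

Green's formula for $S_c$ and $y$, together with $\int_{\T^2}\mathbf e^2=\pi^2$, gives
\[
\pi^2\omega\,\big(S_c\,(y^+)'-S_c'\,y^+\big)=-\int S_c\mathbf e\,\dv a^c .
\]
The left-hand side is constant. Evaluating it at $c$ gives (3).

For the last statement, take sequences $\kappa_i\to\infty$, $c_i\in I$ and $a_i$ bounded in $C^r$. After passing to a subsequence and translating by $-c_i$, the forms $a_i$ converge uniformly to some $a$, and the functions $R^{c_i}a_i$ converge locally in $C^1$. In the limit, the $\mathbf e$-mode vanishes for $x_3<-2$ and the remaining part lies in $H^1$. By uniqueness, the limit is $R^\infty a$. Hence $Q^{c_i}(a_i)-Q^\infty(a_i)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:positive} and \ref{lem:vorticity}, we can fix $b$ and $\delta,q>0$ such that
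\begin{equation}\label{eq:q}
Q^\infty(a_b(P))\geq3q\qquad\text{for all }P\in\cP_\delta .
\end{equation}
This fixes $C_0$ and $\cA$. We then choose a small $\eps_0>0$ and a large integer $L\geq2$, depending only on $\delta,q,C_0,C_1$. Next we choose an integer $J$ with
\[
J\eps_0^2q\geq10\pi^2 .
\]
Finally we take $\kappa$ large. All the values of $x_3$ used below lie in a bounded interval that does not depend on $\kappa$. The symbol $o(1)$ denotes quantities that tend to zero as $\kappa\to\infty$, uniformly in the unknowns.

\underline{Step 1}: placing the tubes.

Let $\eps\in[0,\eps_0]$ and $\mathbf a=(a_1,\dots,a_J)\in\cA^J$. We define positions $c_j$, amplitudes $\beta_j>0$ and solutions $Y_j$ of $\cL Y=0$ inductively, so that $Y_{j-1}=\beta_jS_{c_j}$.

Let $c_1\in[0,7]$ be a fixed zero of $Y_0$ with positive slope, and put $\beta_1=Y_0'(c_1)$. Given $c_j$ and $\beta_j$, write $R^{c_j}a_j=y_j\mathbf e+h_j$ and put
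\[
Y_j=\beta_j\,(S_{c_j}+\eps y_j^+).
\]
Take $\eps_0$ so small that $C_0C_1\eps_0\leq1/20$. By Lemma \ref{lem:linear}(1), on $[c_j-\frac12,c_j+\frac12]$ the function $Y_j/\beta_j$ is within $1/10$ of $\sin(x_3-c_j)$ in $C^1$. So it has a unique zero $c_j^+$ in this interval, and its slope there lies in $[\frac34,\frac54]$.

Let $c_{j+1}$ be the $L$-th zero of $Y_j$ with positive slope after $c_j^+$, and put $\beta_{j+1}=Y_j'(c_{j+1})$. Then
\begin{equation}\label{eq:positions}
c_{j+1}=c_j^++2\pi L+o(1),\qquad c_{j+1}-c_j\geq5L,\qquad\tfrac12\leq\beta_{j+1}/\beta_j\leq2 .
\end{equation}
All these quantities depend continuously on $(\eps,\mathbf a)$. On the complement of the circle $t=\pi/2$, define
\[
f=Y_0\mathbf e+\eps\sum_{j=1}^J\beta_jR^{c_j}a_j,\qquad A=\eps\sum_{j=1}^J\beta_ja_j^{c_j},\qquad v^\flat=df+A .
\]
By construction, $\dv v=-\Lambda f$.

\underline{Step 2}: the fixed point map.

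On the window $|x_3-c_j|\leq4$ we have $y_i=y_i^+$ for $i<j$ and $y_i=0$ for $i>j$. Hence, on this window,
\begin{equation}\label{eq:local}
f/\beta_j=S_{c_j}\mathbf e+\eps\,(R^{c_j}a_j+E_j),\qquad E_j=\sum_{i\neq j}\frac{\beta_i}{\beta_j}h_i .
\end{equation}
By \eqref{eq:positions} and Lemma \ref{lem:linear}(2),
\begin{equation}\label{eq:error}
\norm{E_j}_{C^{1+r}}\leq C_0C_1\sum_{i\neq j}(2e^{-5L})^{|i-j|}\leq8C_0C_1e^{-5L}.
\end{equation}
Thus $f/\beta_j-S_{c_j}\mathbf e$ is $O(\eps)$ in $C^{1+r}$.

The field $X=v/\beta_j-\nabla(S_{c_j}\mathbf e)$ is $O(\eps)$ in $C^r$. So are
\[
dX^\flat=\eps\,da_j^{c_j}\qquad\text{and}\qquad\dv X=-\Lambda\,(f/\beta_j-S_{c_j}\mathbf e).
\]
Interior estimates for the elliptic operator $d+d^*$ show that $X$ is $O(\eps)$ in $C^{1+r}$ on $|x_3-c_j|\leq3$. The implied constants depend only on $C_0$, $C_1$ and $r$.

Let $P_j$ be the triple $(\nu,f/\beta_j,v/\beta_j)$, translated by $-c_j$. If $\eps_0$ is small and $\kappa$ is large, then $P_j\in\cP_\delta$. It depends continuously on $(\eps,\mathbf a)$ in the sense of distributions. Being bounded in $C^{1+r}$, it also does so in $C^1$. By Lemma \ref{lem:vorticity},
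\[
\Psi(\eps,\mathbf a)=\big(a_b(P_1),\dots,a_b(P_J)\big)
\]
is a continuous map $[0,\eps_0]\times\cA^J\to\cA^J$.

Suppose that $\Psi(\eps,\mathbf a)=\mathbf a$. By \eqref{eq:transport}, the form $A$ satisfies the last two equations of \eqref{eq:reduced} in each window, and it vanishes elsewhere. So $(f,v)$ solves the reduced system off the circle $t=\pi/2$.

\underline{Step 3}: the phase shift.

For $\eps=0$, the point $c_{J+1}$ does not depend on $\mathbf a$. Call it $c^0$. By \eqref{eq:positions}, in general
\begin{equation}\label{eq:total}
c_{J+1}-c^0=\sum_{j=1}^J(c_j^+-c_j)+o(1).
\end{equation}

Now let $\eps=\eps_0$ and $\Psi(\eps_0,\mathbf a)=\mathbf a$. We integrate the identity $a_j^{c_j}(v)=0$ and use \eqref{eq:local}. This gives
\[
\int a_j^{c_j}\big(\nabla(S_{c_j}\mathbf e)\big)=-\eps_0\Big(Q^{c_j}(a_j)+\int a_j^{c_j}(\nabla E_j)\Big).
\]
By \eqref{eq:q} and Lemma \ref{lem:linear}, $Q^{c_j}(a_j)\geq2q$ for large $\kappa$. By \eqref{eq:error}, we can choose $L$ so that the last integral has modulus at most $q$. Lemma \ref{lem:linear}(3), with $\omega\leq1$, then yields
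\[
y_j^+(c_j)\geq\eps_0q/\pi^2 .
\]
So $Y_j/\beta_j$ is at least $\eps_0^2q/\pi^2$ at $c_j$. Its slope is positive and at most $2$ between $c_j^+$ and $c_j$. Hence
\[
c_j^+-c_j\leq-\frac{\eps_0^2q}{2\pi^2}.
\]
By \eqref{eq:total} and the choice of $J$, we conclude that $c_{J+1}\leq c^0-4$ for large $\kappa$.

\underline{Step 4}: closing up.

On the range considered, consecutive zeros of $Y_*$ are at distance $\pi+o(1)$. So $Y_*$ has a zero $c_*\in(c^0-4,c^0)$. By Step 3, Lemma \ref{lem:tuning} applies to $\Psi$ and $\mathcal D=c_{J+1}-c_*$. It gives $\eps>0$ and a fixed point $\mathbf a$ with $c_{J+1}=c_*$.

The solutions $Y_J$ and $Y_*$ then have a common zero, so they are proportional. Near the circle $t=\pi/2$ we have $A=0$ and
\[
f=Y_J\mathbf e+\eps\sum_j\beta_jh_j .
\]
Each $h_j$ is smooth there, by elliptic regularity. Therefore $(f,v)$ extends to a $C^{1+r}$ solution of \eqref{eq:reduced} on all of $S^3$. By \eqref{eq:q}, each $a_j$ is non-zero, so $A\not\equiv0$.

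This holds for every sufficiently large real $\kappa$. Lemma \ref{lem:reduction} and Remarks \ref{rmk:scale} and \ref{rmk:extend} finish the proof.
\end{proof}

\section{Motivating examples revisited}\label{sec:revisited}

The lemmas of Subsection \ref{subsec:lemmas} also apply directly on the sphere. There they produce rotational solutions that branch off a harmonic polynomial.

\begin{theorem}\label{thm:branch}
Let $n\geq4$, let $r>0$ be a non-integer, and let $G\subset O(n)$ be a finite group. Suppose that the $G$-invariant spherical harmonics of degree $N\geq1$ are the multiples of a single function $f_0$. Suppose also that some gradient line of $f_0$ joins a minimum to a maximum, both $r$-admissible for $N^2$. Then there is $\delta_0>0$ such that, for every $\alpha\in(1-N,\,1-N+\delta_0)$, there is a rotational $(-\alpha)$-homogeneous geodesible field of class $C^{1+r}$ on $\R^n\setminus\{0\}$.
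\end{theorem}

\begin{proof}
Take $M=S^{n-1}$, the trivial character, $\nu_0=N^2$ and $\norm{f_0}_{L^2}=1$. The gradient of $f_0$ is tangent to the fixed point set of each element of $G$. So the points with trivial stabilizer are dense in the regular part of $\{f_0=0\}$. Since the two basins are open, (H) holds.

For $|\kappa-N|\leq\frac12$ and an invariant $1$-form $a$, let $R_\kappa a$ be the invariant function orthogonal to $f_0$ that solves
\[
(\Delta+\Lambda(\kappa))R_\kappa a=-\dv a+\Big(\int f_0\dv a\Big)f_0 .
\]
The operators $R_\kappa$ are bounded from $L^2$ to $H^1$ and from $C^r$ to $C^{1+r}$, and they depend continuously on $\kappa$. Let $Q_\kappa$ be the corresponding form \eqref{eq:Q}. By Lemmas \ref{lem:positive} and \ref{lem:vorticity}, we can fix $b$ and small $\delta,q>0$ such that $Q_\kappa(a_b(P))\geq q$ whenever $P\in\cP_\delta$ and $|\kappa-N|\leq\delta$.

Given $\eps\in[0,\eps_0]$ and $a\in\cA$, define $\kappa$ near $N$, and then $f$ and $v$, by
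\[
\Lambda(\kappa)=\Lambda(N)+\eps\int a(\nabla f_0),\qquad f=f_0+\eps R_\kappa a,\qquad v^\flat=df+\eps a .
\]
Then $\dv v=-\Lambda(\kappa)f$ and $dv^\flat=\eps\,da$. As in Step 2 above, if $\eps_0$ is small then $|\kappa-N|\leq\delta$, the triple $P=(\kappa^2,f,v)$ lies in $\cP_\delta$, and $\Psi(\eps,a)=a_b(P)$ is continuous.

A fixed point of $\Psi(\eps,\cdot)$ gives a solution of \eqref{eq:reduced} with $A=\eps a$ and $a\neq0$. Integrating $a(v)=0$, we find $\int a(\nabla f_0)=-\eps Q_\kappa(a)$. Hence
\[
\Lambda(\kappa)=\Lambda(N)-\eps^2Q_\kappa(a)\leq\Lambda(N)-\eps^2q .
\]
Define the small number $\delta_0>0$ by $\Lambda(N-\delta_0)=\Lambda(N)-\eps_0^2q$. For any $\kappa_*\in(N-\delta_0,N)$, Lemma \ref{lem:tuning} applies with $\mathcal D=\kappa-\kappa_*$. It gives a solution with $\kappa=\kappa_*$ and $A\not\equiv0$.
\end{proof}

\begin{corollary}\label{cor:examples}
Rotational $(-\alpha)$-homogeneous geodesible fields on $\R^n\setminus\{0\}$ exist in the following cases.
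\begin{enumerate}
\item For $n\geq6$ and all $\alpha>-2$ sufficiently close to $-2$, in the class $C^{1,\gamma}$ for some $\gamma>0$.
\item For $k\geq1$, $n\geq2k+3$ and all $\alpha$ in some open interval of negative numbers, in the class $C^k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:branch} to Example \ref{ex:cubic}. For (2), apply it to Example \ref{ex:product} in dimension $2k+3$, with $r=k-\frac34$, and use Remark \ref{rmk:extend}.
\end{proof}

\section{What remains of rigidity}\label{sec:open}

The fields constructed above are not smooth at the origin. This cannot be avoided.

\begin{proposition}\label{prop:poly}
In any dimension $n\geq2$, a homogeneous geodesible field that extends smoothly to the origin is the gradient of a harmonic polynomial.
\end{proposition}

\begin{proof}
Assume that $u\neq0$. Then $u$ is a polynomial of degree $\kappa-1\geq0$. In the notation of Lemma \ref{lem:reduction}, the equation $A(v)=0$ gives $df(v)=|v|^2$ and $|df|^2=|v|^2+|A|^2$. Integrating the first identity by parts gives $\int|v|^2=\Lambda(\kappa)\int f^2$. Therefore
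\[
\int_{S^{n-1}}|df|^2=\Lambda(\kappa)\int_{S^{n-1}}f^2+\int_{S^{n-1}}|A|^2 .
\]
The function $f$ is the restriction of the polynomial $x\cdot u$, which has degree $\kappa$. So it is a sum of spherical harmonics of degree at most $\kappa$, and the left-hand side is at most $\Lambda(\kappa)\int f^2$. Hence $A=0$, and $u$ is the gradient of $x\cdot u/\kappa$.
\end{proof}

Two problems are left open. The first concerns the degree. At a critical point of an eigenfunction on $S^{n-1}$ we have $\mu_1+\mu_2\geq2\Lambda(\kappa)/(n-1)$. Admissible points of a spherical harmonic of degree $\kappa$ can therefore exist only if $\kappa>2(n-2)/(n-3)$. This suggests the following statement, which we have not proved.

\begin{conjecture}
Let $n\geq4$ and $-\frac{n-1}{n-3}<\alpha<1$. Then every $(-\alpha)$-homogeneous geodesible field of class $C^1$ on $\R^n\setminus\{0\}$ is irrotational.
\end{conjecture}

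The second problem concerns regularity. In our construction, the smoothness of the vorticity is limited at the two ends of each tube by the inequality in Definition \ref{def:admissible}. Corollary \ref{cor:examples} reaches any finite order, but only by increasing the dimension.

\begin{question}
Is there, for some $n\geq4$ and $\alpha<1$, a rotational $(-\alpha)$-homogeneous geodesible field of class $C^\infty$ on $\R^n\setminus\{0\}$?
\end{question}

\end{document}
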